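\documentclass[onecolumn,conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathrm{E}}
\newcommand{\Er}{\mathrm{E}_{\rho}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\so}{\mathrm{o}}
\newcommand{\lo}{\mathrm{O}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bmY}{\bm{Y}}
\newcommand{\bmy}{\bm{y}}
\newcommand{\PRC}{P_{\mathrm{RC}}}
\newcommand{\Rcrit}{R_{\mathrm{crit}}}
\newcommand{\idx}[1]{\mathbf{1}[#1]}

\title{A Short Proof of the Exact Asymptotics of\\ Random Coding Error Probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\allowdisplaybreaks

\begin{abstract}
This paper concerns random coding over a nonsingular memoryless channel at a fixed rate above the critical rate. Honda determined the error probability in this regime up to a factor tending to one. His proof combines a saddlepoint expansion with several bivariate local limit theorems. We give a short, self-contained proof that needs neither. The error probability is written exactly as an integral involving one tail probability conditioned on the channel output, and this tail is evaluated in mean square by one-dimensional Fourier inversion. The argument covers the lattice, nonlattice and pseudo-symmetric cases on general alphabets. It also shows that the regularity conditions of the original theorem can be dropped.
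\end{abstract}

\section{Introduction}

The error probability $\PRC(n)$ of a random code with block length $n$ and fixed rate $R$ below the mutual information decays exponentially, with Gallager's exponent $E_r(R)$ \cite{gallager}. An approximation with vanishing relative error also requires the subexponential factor.

Dobrushin \cite{dobrushin} studied this factor for strongly symmetric channels, and Gallager \cite{gallager_tight} for rates below the critical rate. For nonsingular discrete channels above the critical rate, Altu\u{g} and Wagner \cite{altug} and Scarlett et al.~\cite{scarlett} obtained upper bounds of order $n^{-(1+\rho)/2}\e^{-nE_r(R)}$, where $\rho$ is the optimal parameter in the exponent. Font-Segura et al.~\cite{font} derived saddlepoint expansions of the random coding union bound. The exact asymptotics of $\PRC(n)$ itself is due to Honda, first under a strong nonlattice condition \cite{honda15} and then in general \cite[Theorem 2]{honda17}.

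Honda's proof, the only one we know in this generality, has two stages. The first \cite{honda15} conditions on the sent and received sequences and expands the probabilities of a loss and of a tie around a random saddlepoint. Atypical sequences are controlled by Cram\'er's theorem in a function space. The second \cite{honda17} evaluates the resulting expectation over a two-dimensional sum. It uses three bivariate local limit theorems, a count of lattice points in thin rectangles and oscillation estimates, and it treats a degenerate covariance matrix separately.

In this paper we replace both stages by a direct argument based on three observations.
\begin{enumerate}
\item The error probability is an integral of the sum of the likelihoods minus their maximum. No codeword is singled out as the sent one, and ties play no role. Only a tail probability given the output, at a deterministic threshold, remains.
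\item Because $1<1+\rho<2$, an approximation of this tail in mean square is enough. The second moment of a conditional characteristic function is an ordinary characteristic function. Hence no typical set and no expansion beyond the second order are needed.
\item Under the tilted measure, Honda's two-dimensional variable is a linear image of an information density and its conditional mean given the output. The conditional mean only has to be followed on the scale of the central limit theorem.
\end{enumerate}
We use no result of \cite{honda15} or \cite{honda17}. The tools are Fourier inversion, the central limit theorem for i.i.d.~variables, and approximation by trigonometric polynomials.

Several ingredients have precedents. The closest is Scarlett et al.~\cite{scarlett}, who refine \cite[Lemma 47]{ppv}. For finite alphabets they condition on the output, make the same change of measure as we do, and bound the same tail from above by a local limit theorem. Lemma \ref{lem_exact} below is an elementary alternative to the exact formulas in \cite[Theorem 15]{ppv} and \cite{elkayam}, which count ties or randomize them. Lemma \ref{lem_tail} is a conditional estimate of Bahadur--Rao type \cite{bahadur}; see \cite{bovier} for another such estimate. Computing a second moment from two conditionally independent copies is standard for random walks in random environments \cite{bolthausen}. Our smoothing step follows the usual proofs of the Wiener--Ikehara theorem \cite{korevaar} and of Stone's local limit theorem \cite{stone}, and Lemma \ref{lem_phase} uses the idea of Weyl's criterion.

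\section{Preliminary}

Let $W$ be a memoryless channel on arbitrary alphabets, given by a jointly measurable density $W(y|x)$ with respect to a $\sigma$-finite measure $Q$. Fix an input distribution $P_X$. Let $(X,Y)$ be an input--output pair and let $X'\sim P_X$ be independent of it. Put
\[
\nu=\nu(X,Y,X')=\log\frac{W(Y|X')}{W(Y|X)}\in[-\infty,\infty).
\]
The channel is \emph{singular} if $\nu\in\{0,-\infty\}$ almost surely. We assume throughout that it is nonsingular.

The code has $M=(1+\so(1))\e^{nR}$ equally likely codewords, with all letters drawn independently from $P_X$. We write $\PRC(n)$ for the average error probability of maximum likelihood decoding. Ties may be broken uniformly at random or by any other rule. We use $a\land b=\min\{a,b\}$, and $x\bmod d$ is taken in $[0,d)$. Expressions such as $x/(\e^x-1)$ are extended to $x=0$ by continuity.

\subsection{Error Exponent}

For $\lambda>0$ let $Z(\lambda)=\log\E_{X'}[\e^{\lambda\nu}]$, where $\E_{X'}$ averages over $X'$ only. The random coding exponent is
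\begin{equation}
E_r(R)=-\inf_{\alpha\in[0,1],\,\lambda>0}\bigl\{\alpha R+\log\E[\e^{\alpha Z(\lambda)}]\bigr\}.\label{exponent}
\end{equation}
The optimal $(\alpha,\lambda)$ has the form $(\rho,\eta)$ with $\eta=1/(1+\rho)$ \cite[Chap.~5]{gallager}, and $\Rcrit$ is the largest rate with $\rho=1$. We fix $R\in(\Rcrit,I(X;Y))$, so that $0<\rho<1$.

Put $\Lambda=\log\E[\e^{\rho Z(\eta)}]$, so that $E_r(R)=-\rho R-\Lambda$. Define the tilted measure $P_\rho$, with expectation $\Er$, by $\rd P_\rho/\rd P=\e^{\rho Z(\eta)-\Lambda}$. Jensen's inequality gives $\E[\e^{Z(\eta)}]\le(\E[\e^{\nu}])^{\eta}\le1$. Thus $\E[\e^{\alpha Z(\eta)}]$ is finite for $\alpha\in[0,1]$. Since $\rho$ is an interior point, $Z(\eta)$ has all moments under $P_\rho$, and stationarity of \eqref{exponent} in $\alpha$ gives
\begin{equation}
\Er[Z(\eta)]=-R.\label{mean}
\end{equation}
As in \cite{honda17}, let $\mu_2=\Er[Z''(\eta)]$ and let $\Sigma=(\sigma_{ij})_{i,j\in\{0,1\}}$ be the covariance matrix of $(Z(\eta),Z'(\eta))$ under $P_\rho$, with determinant $|\Sigma|$. These quantities are finite by \eqref{dictionary} below.

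\subsection{Lattice and Nonlattice Distributions}

A nonconstant real random variable is lattice with span $b>0$ and offset $a$ if it lies in $a+b\bbZ$ almost surely and $b$ is maximal. Its characteristic function then has modulus one exactly on $(2\pi/b)\bbZ$. For a nonlattice variable the modulus is one only at the origin \cite[Sect.~XV.1]{feller}.

We use the classification of \cite{honda17}. The \emph{span} $h$ of $W$ is the span of $\nu$ on $\{\nu>-\infty\}$, with $h=0$ if this variable is nonlattice. The pair $(W,R)$ is \emph{$(h',a')$-lattice} if $Z(\eta)$ is lattice with span $h'$ and offset $a'$, and \emph{nonlattice} if $Z(\eta)$ is nonlattice. It is \emph{pseudo-symmetric} if $(Z(\eta),Z'(\eta))$ lies on a line, that is, if $|\Sigma|=0$.

\section{Exact Asymptotics for Nonsingular Channels}

Write $d=\eta h$, $\kappa=d/(\e^d-1)$ and $c_2=\eta\sqrt{2\pi\mu_2}$. The functions in Honda's theorem are
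\begin{align*}
g_h(u)&=1-\frac{\e^{-\kappa u}(1-\e^{-du})}{du}=\int_0^1\bigl(1-\e^{-(\kappa+td)u}\bigr)\rd t,
\qquad g_{\rho,h}(u)=u^{-\rho}g_h(u),\\
\psi_{\rho,h,h'}(x)&=h'\sum_{j\in\bbZ}g_{\rho,h}(\e^{x+jh'}),\\
\psi_{\rho,h}&=\int_{\bbR}g_{\rho,h}(\e^w)\rd w=\frac{\Gamma(1-\rho)}{\rho}\,\kappa^{1+\rho}\,\frac{\e^h-1}{h}.
\end{align*}
The closed form follows from $\int_0^\infty u^{-1-\rho}(1-\e^{-bu})\rd u=b^\rho\Gamma(1-\rho)/\rho$ and $\kappa+d=\kappa\e^d$. Since $0<g_h(u)\le1\land(\kappa+d)u$, the series converges locally uniformly. Hence $\psi_{\rho,h,h'}$ is continuous, positive and $h'$-periodic.

\begin{theorem}\label{thm_main}
Let $W$ be a nonsingular channel with span $h\ge0$, and let $\Rcrit<R<I(X;Y)$. Then
\[
\PRC(n)=(1+\so(1))\frac{(1+\rho)^\rho I_n}{\sqrt{(2\pi)^{1+\rho}\mu_2^\rho}}\,n^{-(1+\rho)/2}\e^{-nE_r(R)}.
\]
For nonlattice $(W,R)$,
\begin{equation}
I_n=\frac{\psi_{\rho,h}}{\sqrt{\sigma_{00}+\rho|\Sigma|/\mu_2}}.\label{I_non}
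\end{equation}
For $(h',a')$-lattice $(W,R)$, with $V$ standard normal,
\begin{equation}
I_n=\frac{\E_V\Bigl[\psi_{\rho,h,h'}\Bigl(n(a'+R)-\dfrac{|\Sigma|V^2}{2\mu_2(\sigma_{00}+\rho|\Sigma|/\mu_2)}-\log(c_2\sqrt n)\Bigr)\Bigr]}{\sqrt{\sigma_{00}+\rho|\Sigma|/\mu_2}}.\label{I_lat}
\end{equation}
For pseudo-symmetric $(W,R)$ these reduce to $\psi_{\rho,h}/\sqrt{\sigma_{00}}$ and $\psi_{\rho,h,h'}\bigl(n(a'+R)-\log(c_2\sqrt n)\bigr)/\sqrt{\sigma_{00}}$, respectively.
\end{theorem}

This is \cite[Theorem 2]{honda17} without the exponential moment conditions assumed there. Sect.~\ref{sec_outline} sets up the proof, and the two appendices complete it.

\begin{remark}
Formula \eqref{I_lat} corrects two misprints in the statement in \cite{honda17}. Both can be seen from the computation in \cite[Sect.~VI]{honda17}. First, the statement has $na'$ in place of $n(a'+R)$. The lattice variable in that computation is the centered sum of $n$ copies of $Z(\eta)+R$, so its $a'$ has to be read as the offset of $Z(\eta)+R$. Second, the statement omits the factor $1/\mu_2$ in the coefficient of $V^2$. This factor is present, as $1/c_1$, in the next-to-last line of that computation and is lost in the last line.
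\end{remark}

\section{Proof Outline of Theorem \ref{thm_main}}\label{sec_outline}

\subsection{Conditioning on the Output}

Let $\omega(y)=\E[W(y|X')^\eta]$, which is finite $Q$-a.e.~by Jensen's inequality. Outputs with $\omega(y)=0$ have total probability zero and are discarded. Define
\[
\ell(x,y)=\log\frac{W(y|x)^\eta}{\omega(y)},\qquad L=\ell(X,Y)=-Z(\eta).
\]
Then $W(y|x)=\omega(y)^{1+\rho}\e^{(1+\rho)\ell(x,y)}$, and so
\begin{equation}
P_\rho(\rd x,\rd y)=\e^{-\Lambda}\omega(y)^{1+\rho}Q(\rd y)\cdot\e^{\ell(x,y)}P_X(\rd x).\label{factor}
\end{equation}
The second factor has total mass one for each $y$. The two factors are therefore the law of $Y$ and the law of $X$ given $Y$. All conditional expectations below use this kernel. Put
\[
m(Y)=\Er[L|Y],\qquad v=\Er[(L-m(Y))^2],\qquad \tau^2=\mathrm{Var}_\rho[m(Y)].
\]
By \eqref{mean}, $m(Y)$ has mean $R$.

Under $P_\rho$, let $L'$ be a conditionally independent copy of $L$ given $Y$. Tilting the law of $X'$ by $\e^{\eta\nu-Z(\eta)}=\e^{\ell(X',Y)}$ produces exactly the second factor in \eqref{factor}. So $\eta\nu=\ell(X',Y)-L$ becomes $L'-L$ after tilting. This has two consequences.

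First, $Z(\lambda)$ is a.s.~finite on $(0,1]$, so $Z'(\eta)$ and $Z''(\eta)$ are the tilted mean and variance of $\nu$ given $(X,Y)$. That is, $Z'(\eta)=(m(Y)-L)/\eta$ and $Z''(\eta)=\mathrm{Var}_\rho[L|Y]/\eta^2$. Hence $\sigma_{00}=v+\tau^2$, $\sigma_{01}=v/\eta$ and $\sigma_{11}=v/\eta^2$, and
\begin{equation}
\mu_2=v/\eta^2,\qquad|\Sigma|=\mu_2\tau^2.\label{dictionary}
\end{equation}

Second, the law of $L'-L$ has the same null sets as the law of $\eta\nu$ on $\{\nu>-\infty\}$. Thus $v>0$ by nonsingularity, and $L'-L$ has span $d$ (it is nonlattice if $d=0$). With $\varphi_Y(t)=\Er[\e^{\im t(L-m(Y))}|Y]$, its characteristic function is
\begin{equation}
\chi(t)=\Er[\e^{\im t(L'-L)}]=\Er[|\varphi_Y(t)|^2]\in[0,1].\label{chi}
\end{equation}
If $d>0$, then $\chi(2\pi/d)=1$ forces $|\varphi_Y(2\pi/d)|=1$ a.s., so $L\bmod d$ is a function of $Y$. If $(W,R)$ is $(h',a')$-lattice, then $\chi(2\pi/h')=1$, so $d$ is a positive integer multiple of $h'$.

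\subsection{Three Lemmas}

Let $(X_i,Y_i)$, $i=1,\dots,n$, be i.i.d.~with law $P_\rho$, and let $\bmY=(Y_1,\dots,Y_n)$. Set
\[
S_n=\sum_{i=1}^n\ell(X_i,Y_i),\qquad m_n=\sum_{i=1}^nm(Y_i),\qquad
\beta_n=\sqrt{2\pi nv}=c_2\sqrt n,\qquad s_n=\log(M/\beta_n).
\]
With $f_0(x)=\e^{-x}\idx{x>0}$, define the random functions
\[
U_n(s)=\beta_n\Er[f_0(S_n-s)|\bmY],\qquad G_n(s)=\e^{-(s-m_n)^2/(2nv)}.
\]
The first lemma expresses the error probability exactly in terms of $U_n$.

\begin{lemma}\label{lem_exact}
Let $\gamma_M(u)=u-1+(1-u/M)^M$ for $0\le u\le M$. Then $\PRC(n)=M^\rho\e^{n\Lambda}\beta_n^{-1-\rho}J_n$, where
\[
J_n=(1+\rho)\int_{\bbR}\e^{(1+\rho)w}\,\Er\bigl[\gamma_M\bigl(\e^{-w}U_n(s_n+w)\bigr)\bigr]\rd w.
\]
\end{lemma}

\begin{proof}
Let $W_j(\bmy)$ be the likelihood of the $j$th codeword. For a fixed code, the probability of correct decoding is $M^{-1}\int\max_jW_j\,\rd Q^n$, whatever the tie rule. Hence
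\[
\PRC(n)=\frac1M\int\E\Bigl[\sum_jW_j(\bmy)-\max_jW_j(\bmy)\Bigr]Q^n(\rd\bmy)
=\frac1M\int\!\!\int_0^\infty\E\bigl[K_t-\idx{K_t\ge1}\bigr]\rd t\,Q^n(\rd\bmy),
\]
where $K_t=\#\{j:W_j(\bmy)>t\}$. For fixed $\bmy$ this count is binomial with parameters $M$ and $p=\Pr[W_1(\bmy)>t]$, so the last expectation is $\gamma_M(Mp)$. Substitute $t=\e^{(1+\rho)s}\prod_i\omega(y_i)^{1+\rho}$. By \eqref{factor},
\[
p=\Pr\Bigl[\sum_i\ell(X_i',y_i)>s\Bigr]=\Er\bigl[\e^{-S_n}\idx{S_n>s}\big|\bmY=\bmy\bigr]=\frac{\e^{-s}U_n(s)}{\beta_n},
\]
where the $X_i'$ are i.i.d.~with law $P_X$. Also $\rd t\,Q^n(\rd\bmy)=(1+\rho)\e^{n\Lambda}\e^{(1+\rho)s}\rd s\,P_\rho(\rd\bmy)$. Now put $s=s_n+w$.
\end{proof}

The second lemma approximates $U_n$. Let $k(x)=\kappa\,\e^{x\bmod d}$ if $d>0$, and $k(x)=1$ if $d=0$. In both cases $0<k\le\e^d$.

\begin{lemma}\label{lem_tail}
The error $D_n=\sup_{s\in\bbR}|U_n(s)-k(s-S_n)G_n(s)|$ satisfies $\Er[D_n^2]\to0$.
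\end{lemma}

The functions involved are right-continuous in $s$, so $D_n$ is measurable. Inserting this approximation into $J_n$ leaves the expectation of a function of $S_n\bmod d$ and
\[
\zeta_n=(m_n-nR)^2/(2nv).
\]
The third lemma evaluates such expectations. Let $f$ be continuous and $d$-periodic, which for $d=0$ means constant. If $(W,R)$ is $(h',a')$-lattice, let $\bar f(x)$ be the average of $f(x+jh')$ over $j=1,\dots,d/h'$. If $(W,R)$ is nonlattice, let $\bar f$ be the constant equal to the mean value of $f$, and set $a'=0$.

\begin{lemma}\label{lem_phase}
Let $\zeta=\tau^2V^2/(2v)$ with $V$ standard normal. For every such $f$, uniformly in $x\in\bbR$,
\[
\Er\bigl[\e^{-(1+\rho)\zeta_n}f(x-S_n-\zeta_n)\bigr]=\E_V\bigl[\e^{-(1+\rho)\zeta}\bar f(x+na'-\zeta)\bigr]+\so(1).
\]
\end{lemma}

Lemma \ref{lem_tail} is proved in Appendix \ref{app_tail}. Lemma \ref{lem_phase} and the theorem are proved in Appendix \ref{app_main}.

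\appendices

\section{Conditional Local Limit Theorem in Mean Square}\label{app_tail}

We first treat test functions with bounded spectrum. Here $\|\cdot\|_2$ is the norm of $L^2(P_\rho)$.

\begin{lemma}\label{lem_local}
Let $T>0$ satisfy $Td\le\pi$. Let $f(x)=\frac1{2\pi}\int_{-T}^Ta(t)\e^{\im tx}\rd t$ with $a$ continuous on $[-T,T]$. Then there are random variables $\epsilon_n$ with $\|\epsilon_n\|_2\to0$ such that
\[
\bigl|\beta_n\Er[f(S_n-s)|\bmY]-a(0)G_n(s)\bigr|\le\epsilon_n\quad\text{for all }s\in\bbR.
\]
\end{lemma}

\begin{proof}
Extend $a$ by zero, and put $\Phi_n(t)=\prod_{i=1}^n\varphi_{Y_i}(t/\sqrt{nv})$. The difference to be bounded equals
\[
\frac1{\sqrt{2\pi}}\int_{\bbR}\e^{\im t(m_n-s)/\sqrt{nv}}\Delta_n(t)\rd t,\qquad
\Delta_n(t)=a(t/\sqrt{nv})\Phi_n(t)-a(0)\e^{-t^2/2}.
\]
Take $\epsilon_n=\int|\Delta_n(t)|\rd t$. Minkowski's inequality gives $\|\epsilon_n\|_2\le\int\|\Delta_n(t)\|_2\rd t$.

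The variables $L-m(Y)$ and $L'-L$ are centered, with variances $v$ and $2v$. The central limit theorem and \eqref{chi} give, for each $t$,
\[
\Er[\Phi_n(t)]=\Er\bigl[\e^{\im t(S_n-m_n)/\sqrt{nv}}\bigr]\to\e^{-t^2/2},\qquad
\Er[|\Phi_n(t)|^2]=\chi(t/\sqrt{nv})^n\to\e^{-t^2}.
\]
So the variance of $\Phi_n(t)$ tends to zero, and $\|\Delta_n(t)\|_2\to0$.

We have $\chi(t)=1-vt^2+\so(t^2)$ near zero, and $\chi(t)<1$ for $0<|t|\le T$ because $Td\le\pi$. By continuity, $\chi(t)\le\e^{-ct^2}$ on $[-T,T]$ for some $c>0$. Therefore $\|\Delta_n(t)\|_2\le(\e^{-ct^2/(2v)}+\e^{-t^2/2})\max|a|$ for all $t$, and dominated convergence applies.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_tail}]
Suppose first that $d>0$. Take $T=\pi/d$ and $a(t)=d\sum_{j\ge1}\e^{-(1+\im t)jd}$. Then $a(0)=\kappa$, and $f=f_0$ on $d\bbZ$. The number $r=(s-S_n)\bmod d$ is determined by $s$ and $\bmY$, and $S_n-s+r\in d\bbZ$. Hence $f_0(S_n-s)=\e^rf(S_n-s+r)$. Lemma \ref{lem_local} at the point $s-r$ gives
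\[
|U_n(s)-\kappa\e^rG_n(s-r)|\le\e^d\epsilon_n.
\]
Since $\kappa\e^r=k(s-S_n)$ and $|G_n'|\le1/\sqrt{nv}$, we get $D_n\le\e^d(\epsilon_n+d/\sqrt{nv})$.

Suppose now that $d=0$. Fix $\delta\in(0,1/2)$. Let $F$ have the Fej\'er density $(1-\cos Tx)/(\pi Tx^2)$, with $T$ so large that $\Pr[|F|>\delta]\le\delta$. The function $f(x)=\E_F[f_0(x-F)]$ is continuous and integrable. Its Fourier transform is $a(t)=(1-|t|/T)/(1+\im t)$ on $[-T,T]$ and zero elsewhere. Lemma \ref{lem_local} gives
\[
|\E_F[U_n(s+F)]-G_n(s)|\le\epsilon_n\quad\text{for all }s.
\]
The function $\e^{-s}U_n(s)$ is nonnegative and nonincreasing. On $\{|F|\le\delta\}$ we thus have $U_n(s-\delta+F)\ge\e^{-2\delta}U_n(s)$ and $U_n(s+\delta+F)\le\e^{2\delta}U_n(s)$. Averaging over $F$ yields
\begin{align*}
(1-\delta)\e^{-2\delta}U_n(s)&\le G_n(s-\delta)+\epsilon_n,\\
\e^{2\delta}U_n(s)+\delta\sup U_n&\ge G_n(s+\delta)-\epsilon_n.
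\end{align*}
The first line shows that $\sup U_n\le6(1+\epsilon_n)$. For $nv\ge1$ we have $|G_n'|\le1$, and the two lines then give $D_n\le C(\delta+\epsilon_n)$ with an absolute constant $C$. Hence $\limsup_n\|D_n\|_2\le C\delta$, and $\delta$ is arbitrary.
\end{proof}

\section{Proof of Theorem \ref{thm_main}}\label{app_main}

\begin{proof}[Proof of Lemma \ref{lem_phase}]
Both expectations are linear in $f$ and bounded by $\sup|f|$. By uniform approximation with trigonometric polynomials, it suffices to take $f(x)=\e^{\im\theta x}$ with $\theta\in(2\pi/d)\bbZ$, or with $\theta=0$ if $d=0$. Put
\[
\xi_n=(m_n-nR)/\sqrt{nv},\qquad H(\xi)=\e^{-(1+\rho+\im\theta)\xi^2/2}.
\]
The left side of the claim is then $\e^{\im\theta x}\Er[H(\xi_n)\e^{-\im\theta S_n}]$.

Suppose that $|\Er[\e^{-\im\theta L}]|=1$. This means $\theta\in(2\pi/h')\bbZ$ in the lattice case and $\theta=0$ in the nonlattice case. Then $\bar f=f$ and $\e^{-\im\theta S_n}=\e^{\im\theta na'}$. The claim reduces to $\Er[H(\xi_n)]\to\E_V[H(\tau V/\sqrt v)]$, which holds by the central limit theorem (trivially if $\tau=0$).

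For every other $\theta$ we have $\bar f=0$. As $H$ is a Schwartz function, $H(\xi)=\int\hat H(t)\e^{\im t\xi}\rd t$ with $\hat H$ integrable. Hence
\[
\Er[H(\xi_n)\e^{-\im\theta S_n}]=\int_{\bbR}\hat H(t)\Bigl(\Er\bigl[\e^{\im t(m(Y)-R)/\sqrt{nv}-\im\theta L}\bigr]\Bigr)^n\rd t.
\]
For each $t$ the inner expectation tends to $\Er[\e^{-\im\theta L}]$, whose modulus is less than one. The integral tends to zero by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
We evaluate $J_n$ of Lemma \ref{lem_exact} in three steps.

\emph{Step 1: replacing the tail.} The function $\gamma(u)=u-1+\e^{-u}$ is $1$-Lipschitz on $[0,\infty)$ and satisfies $0\le\gamma(u)\le u\land u^2$. For $0\le u\le M$ we have $1\ge\e^u(1-u/M)^M\ge(1-u^2/M^2)^M\ge1-u^2/M$. Therefore
\[
0\le\gamma_M(u)\le\gamma(u)\le\gamma_M(u)+1/M.
\]
Put $A_n(w)=U_n(s_n+w)$ and $B_n(w)=\e^{-\zeta_n}k(s_n+w-S_n)$. Both lie in $[0,\e^d+D_n]$. Since $\e^{-\zeta_n}=G_n(nR)$,
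\[
|A_n(w)-B_n(w)|\le D_n+\e^d|s_n+w-nR|/\sqrt{nv},
\]
where $s_n-nR=\lo(\log n)$. By Lemma \ref{lem_tail}, the quantity
\[
\Er\bigl[|\gamma_M(\e^{-w}A_n(w))-\gamma(\e^{-w}B_n(w))|\bigr]
\]
tends to zero for each $w$. For large $n$ it is also at most $C(\e^{-w}\land\e^{-2w})$, with $C$ independent of $n$ and $w$. This bound is integrable against $\e^{(1+\rho)w}\rd w$ because $0<\rho<1$. Dominated convergence, Fubini's theorem and a shift of $w$ by $\zeta_n$ now give
\begin{equation}
J_n=\Er\bigl[\e^{-(1+\rho)\zeta_n}\Psi(s_n-S_n-\zeta_n)\bigr]+\so(1),\qquad
\Psi(x)=(1+\rho)\int_{\bbR}\e^{(1+\rho)w}\gamma\bigl(\e^{-w}k(x+w)\bigr)\rd w.\label{Jn}
\end{equation}

\emph{Step 2: identifying $\Psi$.} If $d=0$, put $u=\e^{-w}$ and integrate by parts:
\[
\Psi=(1+\rho)\int_0^\infty u^{-2-\rho}\gamma(u)\rd u=\int_0^\infty u^{-1-\rho}(1-\e^{-u})\rd u=\psi_{\rho,0}.
\]
If $d>0$, put $u_j=\e^{x-jd}$. Then $\e^{-w}k(x+w)=\kappa u_j$ whenever $jd\le x+w<(j+1)d$. Shifting the index in an absolutely convergent series gives
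\[
\Psi(x)=\sum_{j\in\bbZ}\gamma(\kappa u_j)\bigl(u_{j+1}^{-1-\rho}-u_j^{-1-\rho}\bigr)
=\sum_{j\in\bbZ}u_j^{-1-\rho}\bigl(\gamma(\kappa u_{j-1})-\gamma(\kappa u_j)\bigr)=\psi_{\rho,h,d}(x).
\]
The last equality uses $\kappa u_{j-1}=(\kappa+d)u_j$ and $\gamma((\kappa+d)u)-\gamma(\kappa u)=d\,u\,g_h(u)$.

In both cases $\Psi$ is continuous and $d$-periodic. Averaging $\psi_{\rho,h,d}$ over the shifts $h',2h',\dots,d$ gives $\psi_{\rho,h,h'}$, and averaging it over a period gives $\psi_{\rho,h}$. So $\bar\Psi=\psi_{\rho,h,h'}$ for lattice $(W,R)$, and $\bar\Psi=\psi_{\rho,h}$ for nonlattice $(W,R)$.

\emph{Step 3: the Gaussian integral.} Let $\sigma^2=v+(1+\rho)\tau^2$, which equals $\sigma_{00}+\rho|\Sigma|/\mu_2$ by \eqref{dictionary}. Apply Lemma \ref{lem_phase} to \eqref{Jn} and absorb $\e^{-(1+\rho)\zeta}$ into the normal density. This gives
\[
J_n=\frac{\sqrt v}{\sigma}\,\E_V\Bigl[\bar\Psi\Bigl(s_n+na'-\frac{\tau^2V^2}{2\sigma^2}\Bigr)\Bigr]+\so(1).
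\]
Here $\tau^2=|\Sigma|/\mu_2$ and $s_n=nR-\log(c_2\sqrt n)+\so(1)$. The function $\bar\Psi$ is uniformly continuous and bounded away from zero. Hence $J_n=(1+\so(1))\sqrt v\,I_n$, with $I_n$ given by \eqref{I_non} or \eqref{I_lat}. Since $M^\rho\e^{n\Lambda}=(1+\so(1))\e^{-nE_r(R)}$, Lemma \ref{lem_exact} yields
\[
\PRC(n)=(1+\so(1))\,v^{-\rho/2}(2\pi n)^{-(1+\rho)/2}I_n\,\e^{-nE_r(R)}.
\]
Finally, $v^{-\rho/2}=(1+\rho)^\rho\mu_2^{-\rho/2}$ by \eqref{dictionary}. The pseudo-symmetric case is $\tau=0$, which was allowed throughout.
\end{proof}

\end{document}
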